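\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vth}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{Res}

\title{The Ruijsenaars-Schneider chain and its field analogue\\
from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zabrodin and Zotov on the elliptic
Ruijsenaars-Schneider chain and its (1+1)-dimensional field analogue. For both models the
zero curvature equation is the statement that the residues of one elliptic function sum to
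zero. The Newtonian equations follow from the Hamiltonian by antisymmetrizing a matrix of
first derivatives. The dynamics of poles of elliptic families is read off from the bilinear
2D Toda equation at a zero of the tau-function. The gauge equivalence with the elliptic spin
chain is proved as well. No addition formulae, $R$-matrix identities or auxiliary linear
problems are used.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is a short self-contained proof of the main theorem of \cite{ZZ},
which extends the elliptic Ruijsenaars-Schneider model \cite{RS,R} to a chain and to a field
theory. The theorem has two parts, and we begin by stating both. The special functions are
defined in the Appendix. As in \cite{ZZ}, the dynamical variables are in general position:
the functions below are not evaluated at their poles, and the denominators do not vanish.

\paragraph{The chain.}
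Let $p_i^k,q_i^k$, where $i=1,\dots,N$ and $k$ is taken modulo $n$, be canonical variables,
$\{p_i^k,q_j^l\}=\delta^{kl}\delta_{ij}$. Put $\bar q_i^k=q_i^k-\frac1N\sum_lq_l^k$ and
$P^k=\diag(p_1^k,\dots,p_N^k)$. The intertwining matrix $g(z,q)$ has the columns
\begin{equation}\label{g}
g_j(z,q)=\frac{\Theta(z-N\bar q_j)}{\prod_{l\ne j}\vth(q_j-q_l)}\,,
\end{equation}
where $\Theta$ is the vector of theta-functions (\ref{Theta}). For constants $c,\eta$, the
$L$-matrices and the transfer matrix are
\begin{equation}\label{Lt}
\tilde L^k(z)=\frac{\vth'(0)}{\vth(\eta)}\,g^{-1}(z,q^{k-1})\,g(z+N\eta,q^k)\,e^{P^k/c},
\qquad {\bf t}(z)=\tr\big(\tilde L^1(z)\cdots\tilde L^n(z)\big).
\end{equation}
The first part of the theorem consists of four statements.

\smallskip\noindent{\bf (C1)} We have
\begin{equation}\label{b}
\tilde L^k_{ij}(z)=\phi(z,\bar q_i^{k-1}-\bar q_j^k+\eta)\,b_j^k,\qquad
b_j^k=\frac{\prod_l\vth(\bar q_j^k-\bar q_l^{k-1}-\eta)}
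{\vth(-\eta)\prod_{l\ne j}\vth(q_j^k-q_l^k)}\,e^{p_j^k/c}.
\end{equation}
The coefficient of $z^{-n}$ in ${\bf t}(z)$ is $e^{H/c}$, where
$H=c\sum_{k=1}^n\log h_k$ and $h_k=\sum_jb_j^k$.

\smallskip\noindent{\bf (C2)} Along the flow of $H$ we have $\dot q_i^k=b_i^k/h_k$, so that
$\sum_i\dot q_i^k=1$, and
\begin{equation}\label{newton}
\begin{split}
\ddot q_i^k=\dot q_i^k\Big(&2\sum_{l\ne i}\dot q_l^kE_1(q_i^k-q_l^k)
-\sum_l\dot q_l^{k+1}E_1(\bar q_i^k-\bar q_l^{k+1}+\eta)\\
&-\sum_l\dot q_l^{k-1}E_1(\bar q_i^k-\bar q_l^{k-1}-\eta)+c^k-c^{k-1}\Big),
\end{split}
\end{equation}
where $c^k=\sum_{m,l}\dot q_m^k\dot q_l^{k+1}E_1(\bar q_m^k-\bar q_l^{k+1}+\eta)$.

\smallskip\noindent{\bf (C3)} For trajectories with $\sum_i\dot q_i^k=1$, equations
(\ref{newton}) are equivalent to the semi-discrete zero curvature (Zakharov-Shabat) equation
\begin{equation}\label{ZS}
\dot L^k=L^kM^k-M^{k-1}L^k
\end{equation}
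for the matrices
\begin{equation}\label{LMchain}
\begin{split}
L^k_{ij}={}&\phi(z,\bar q_i^{k-1}-\bar q_j^k+\eta)\,\dot q_j^k,\\
M^k_{ij}={}&-(1-\delta_{ij})\phi(z,q_i^k-q_j^k)\,\dot q_j^k
+\delta_{ij}\big(c^k-E_1(z)\dot q_i^k\big)\\
&+\delta_{ij}\Big(\sum_{l\ne i}\dot q_l^kE_1(q_i^k-q_l^k)
-\sum_l\dot q_l^{k+1}E_1(\bar q_i^k-\bar q_l^{k+1}+\eta)\Big).
\end{split}
\end{equation}
On the flow of $H$ we have $L^k=\tilde L^k/h_k$.

\smallskip\noindent{\bf (C4)} Let $N\eta\notin\ZZ+\tau\ZZ$, so that the elliptic spin chain
with the matrices (\ref{spin}) is defined. Then
$\mL^k=g(z,q^{k-1})\tilde L^kg^{-1}(z,q^k)$ is its Lax matrix $\mL(z,S^k)$, with a spin
$S^k=\xi^k\otimes\psi^k$ of rank one. Moreover, $e^{H/c}=\tr(S^1\cdots S^n)$, and the flow of
$H$ becomes the spin chain flow
\begin{equation}\label{spinflow}
\dot\mL^k=\mL^k\mM^k-\mM^{k-1}\mL^k,\qquad
\mM^k=\mM\Big(z,\frac{\xi^{k+1}\otimes\psi^k}{(\psi^k,\xi^{k+1})}\Big).
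\end{equation}

\paragraph{The field model.}
Let $\mT(x,t,\bar t,\la)$ be holomorphic in $t,\bar t,\la$, and let it solve the 2D Toda
equation
\begin{equation}\label{toda}
\p_t\p_{\bar t}\log\mT(x)=-\frac{\mT(x+\eta)\mT(x-\eta)}{\mT^2(x)}
\end{equation}
for every $\la$. It is an \emph{elliptic family} if, at a fixed value of $\bar t$,
\begin{equation}\label{family}
\mT=f(x,t)\,e^{\gamma_1\la+\gamma_2\la^2}\prod_{i=1}^N\sigma\big(\la-\la_i(x,t)\big)
\end{equation}
with constants $\gamma_1,\gamma_2$, and the fields $\p_t\log(\mT(x+\eta)/\mT(x))$ and
$\p_t^2\log\mT$ are elliptic in $\la$. Write $\la_i=\la_i(x)$ and
$\la_i^\pm=\la_i(x\pm\eta)$. The second part of the theorem is as follows.

\smallskip\noindent{\bf (F1)} The sum $\beta=\sum_i\dot\la_i$ is independent of $t$ and
$\eta$-periodic in $x$. The poles $\la_i$ obey
\begin{equation}\label{field}
\ddot\la_i=\dot\la_i\Big(2\sum_{l\ne i}\dot\la_l\zeta(\la_i-\la_l)
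-\sum_l\dot\la_l^+\zeta(\la_i-\la_l^+)-\sum_l\dot\la_l^-\zeta(\la_i-\la_l^-)
+c(x)-c(x-\eta)\Big),
\end{equation}
where $c(x)=\beta^{-1}\sum_{i,l}\dot\la_i\dot\la_l^+\zeta(\la_i-\la_l^+)$.

\smallskip\noindent{\bf (F2)} For any trajectory with such a sum $\beta$, equations
(\ref{field}) are equivalent to $\dot L(x)+L(x)M(x)-M(x+\eta)L(x)=0$, where
\begin{equation}\label{LMfield}
\begin{split}
L_{ij}(x)={}&\dot\la_i^+\Phi(\la_i^+-\la_j,z),\\
M_{ij}(x)={}&(1-\delta_{ij})\dot\la_i\Phi(\la_i-\la_j,z)
+\delta_{ij}\Big(\sum_{l\ne i}\dot\la_l\zeta(\la_i-\la_l)
-\sum_l\dot\la_l^+\zeta(\la_i-\la_l^+)+c(x)\Big).
\end{split}
\end{equation}

\noindent{\bf (F3)} Equations (\ref{field}) are Hamiltonian, with the density
\begin{equation}\label{Hfield}
{\cal H}(x)=\frac{\beta}{\eta}\log\sum_ie^{\eta p_i(x)}
\frac{\prod_l\sigma(\la_i-\la_l^-)}{\prod_{l\ne i}\sigma(\la_i-\la_l)}\,.
\end{equation}

\noindent{\bf (F4)} Let the periods be $1,\tau$. Put $\la_i^k=\la_i(x_0+k\eta)$ and suppose
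that $\sum_i\la_i^k=t-Nk\eta+{\rm const}$. Then the restriction of (\ref{field}) to this
lattice is (\ref{newton}) for $q_i^k=\la_i^k+k\eta$. The two Lax pairs agree up to
transposition, the sign of $L$, the change $z\to-z$ and a diagonal gauge transformation.

\paragraph{Earlier work and the present method.}
In \cite{ZZ} the two parts are proved separately. The first rests on Hasegawa's
factorization formula \cite{Has} and on IRF-Vertex relations for the Baxter-Belavin
$R$-matrix, used as in \cite{VZ}. The second follows \cite{KZ95,AKV}: a double-Bloch ansatz
is substituted into the linear problem, and the curvature is expanded with the addition
formula for $\Phi$. That expansion, in section 5.3 of \cite{ZZ}, is the shortest previous
proof of the zero curvature equation known to us. The later paper \cite{MZ} finds the
$r$-matrix of the chain and refers to \cite{ZZ} for this equation.

Our proof has two main steps, which serve both models at once. First, the curvature is
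obtained directly from the residues of the function (\ref{G}). Second, the equations of
motion need to be checked only up to terms independent of the particle number $i$, because
the sum of velocities determines these terms. This removes the computation of the centre of
mass contributions and of $\dot h_k$, and it makes the passage from $\zeta$ to $E_1$
immediate.

Several ideas are taken from earlier work. Sums of residues are a standard tool for Lax
equations in \emph{discrete} time, where they are applied after the addition formula; see
\cite{NRK,KWZ,Vak} and section 6 of \cite{ZZ}. The function (\ref{G}) is a continuous time
counterpart of the functions used there. Its double poles produce the time derivative, and
the addition formula is not needed. Relation (\ref{kr}) at the zeros of the tau-function is
due to Krichever \cite{Kr}, who derived it from the linear problem. The bilinear Toda equation
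is evaluated at these zeros in \cite{KZ21}. The factorization in (C1) is Hasegawa's. We prove
it by the classical interpolation of theta-functions, and we claim no novelty for that step
(cf.\ \cite{Shi,Vak}). The identification of a gauge transformed Lax matrix by its monodromy
and residue follows \cite{LOZ,ZZ}.

Section 2 treats a lattice system that contains both models. Statements (C1)--(C4) are proved
in section 3, and (F1)--(F4) in section 4. Apart from the elementary properties listed in the
Appendix, no earlier result is used.

\section{The lattice system}

\subsection{Equations of motion}\label{s:eq}

Let $s$ be either $\vth$ or $\sigma$, and let $E=s'/s$. The function $E$ is odd, has simple
poles with residue $1$ at the lattice points, and changes by a constant under a shift by a
period. We adopt the convention that \emph{the value of a function at a pole is the constant
term of its Laurent series}. Thus $E(0)=0$, $\phi(z,0)=E_1(z)$ and $\Phi(0,z)=0$.

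Consider functions $\la_i^k(t)$, $k\in\ZZ$, such that
\begin{equation}\label{beta}
\sum_i\dot\la_i^k=\beta\ne0\quad\text{is independent of $k$ and $t$.}
\end{equation}
Put
\begin{equation}\label{w}
w_k(\la)=\sum_l\dot\la_l^kE(\la-\la_l^k),\qquad
A_i^k=(w_k-w_{k+1})(\la_i^k),\qquad B_i^k=(w_k-w_{k-1})(\la_i^k).
\end{equation}
By (\ref{beta}), the difference $w_{k-1}-w_k$ is an elliptic function. With
$c^k=\beta^{-1}\sum_i\dot\la_i^kw_{k+1}(\la_i^k)$, the system we study is
\begin{equation}\label{sys}
\ddot\la_i^k=\dot\la_i^k\big(A_i^k+B_i^k+c^k-c^{k-1}\big).
\end{equation}
Since $E$ is odd,
\begin{equation}\label{mean}
\sum_i\dot\la_i^kA_i^k=-\beta c^k,\qquad\sum_i\dot\la_i^kB_i^k=\beta c^{k-1}.
\end{equation}
This has two consequences.

\paragraph{The reduced form.}
To prove (\ref{sys}) it is enough to show that
\begin{equation}\label{red}
\ddot\la_i^k=\dot\la_i^k\big(A_i^k+B_i^k+\gamma^k\big)
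\quad\text{for some $\gamma^k$ independent of $i$.}
\end{equation}
Indeed, summing over $i$ and using (\ref{beta}), (\ref{mean}) gives $\gamma^k=c^k-c^{k-1}$.

\paragraph{Independence of $s$.}
The difference $\zeta(u)-E_1(u)$ is proportional to $u$. By (\ref{beta}), replacing $E_1$
with $\zeta$ changes $A_i^k$ and $B_i^k$ by terms independent of $i$. By (\ref{mean}), the
quantities $A_i^k+c^k$ and $B_i^k-c^{k-1}$ are the deviations of $A_i^k$ and $B_i^k$ from
their weighted means. Hence they do not change, and neither does (\ref{sys}).

\subsection{Semi-discrete Zakharov-Shabat equation}\label{s:ZS}

Let $K(u)$ be a meromorphic function that is multiplied by constants under shifts by the
periods, has poles only at the lattice points, and satisfies $K(u)=1/u+K(0)+O(u)$. Define
\begin{equation}\label{LM}
L^k_{ij}=K(\la_i^{k-1}-\la_j^k)\dot\la_j^k,\qquad
C^k_{ij}=K(\la_i^k-\la_j^k)\dot\la_j^k,\qquad
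M^k_{ij}=-C^k_{ij}+\delta_{ij}(A_i^k+c^k).
\end{equation}
Fix $k,i,j$ and write $x_l=\la_l^{k-1}$, $y_l=\la_l^k$, $u=x_i-y_j$. The function
\begin{equation}\label{G}
G(\la)=K(x_i-\la)\,K(\la-y_j)\,\big(w_{k-1}(\la)-w_k(\la)\big)
\end{equation}
is elliptic, because the multipliers of the first two factors cancel. Its poles are at the
points $x_l$ and $y_l$. Only $x_i$ and $y_j$ can be double poles, and there
\begin{align*}
G(x_i+\epsilon)&=\big(-\epsilon^{-1}+K(0)+\dots\big)\big(K(u)+\epsilon K'(u)+\dots\big)
\big(\dot x_i\epsilon^{-1}+A_i^{k-1}+\dots\big),\\
G(y_j+\epsilon)&=\big(K(u)-\epsilon K'(u)+\dots\big)\big(\epsilon^{-1}+K(0)+\dots\big)
\big(-\dot y_j\epsilon^{-1}-B_j^k+\dots\big).
\end{align*}
Therefore, for all $l$,
\begin{align*}
\res_{x_l}G&=K(x_i-x_l)\,\dot x_l\,K(x_l-y_j)
-\delta_{il}\big(\dot x_iK'(u)+A_i^{k-1}K(u)\big),\\
\res_{y_l}G&=-K(x_i-y_l)\,\dot y_l\,K(y_l-y_j)
+\delta_{jl}\big(\dot y_jK'(u)-B_j^kK(u)\big).
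\end{align*}
These residues sum to zero. Multiplying the sum by $\dot y_j$, we get
\[
\dot y_j\,\p_tK(u)=\big(C^{k-1}L^k-L^kC^k\big)_{ij}-\big(A_i^{k-1}+B_j^k\big)L^k_{ij}.
\]
Since $\dot L^k_{ij}=\dot y_j\,\p_tK(u)+K(u)\ddot y_j$, this is the identity
\begin{equation}\label{curv}
\big(\dot L^k-L^kM^k+M^{k-1}L^k\big)_{ij}
=K(u)\Big(\ddot\la_j^k-\dot\la_j^k\big(A_j^k+B_j^k+c^k-c^{k-1}\big)\Big).
\end{equation}
The kernels used below depend on $z$, and $K(u)\ne0$ for generic $z$. So (\ref{sys}) is
equivalent to the zero curvature equation (\ref{ZS}) for the matrices (\ref{LM}).

\subsection{Hamiltonian structure}\label{s:H}

Use one index $\mu=(k,i)$, and let $p_\mu$ be the momentum conjugate to $\la_\mu$. Put
\begin{equation}\label{U}
b_\mu=e^{p_\mu/c+U_\mu},\qquad
U_\mu=\sum_l\log s(\la_i^k-\la_l^{k-1})-\sum_{l\ne i}\log s(\la_i^k-\la_l^k)+{\rm const}.
\end{equation}
Let $h_k=\sum_ib_i^k$ and $H=c\beta\sum_k\log h_k$. The sum over $k\in\ZZ$ is formal, but its
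derivatives are well defined, since each variable enters at most two terms. We have
$dH=\sum_\mu v_\mu(dp_\mu+c\,dU_\mu)$ with $v_\mu=\beta b_\mu/h_k$. The Hamiltonian equations
are therefore
\begin{equation}\label{ham}
\dot\la_\mu=v_\mu,\qquad\dot p_\mu=-c\sum_\nu v_\nu\,\p_\mu U_\nu,
\qquad\p_\mu=\p/\p\la_\mu .
\end{equation}
The first one implies (\ref{beta}). For $\nu=(m,l)\ne\mu$, formula (\ref{U}) gives
$\p_\nu U_\mu=(\delta_{mk}-\delta_{m,k-1})E(\la_\mu-\la_\nu)$. Hence
\begin{equation}\label{bdot}
\begin{split}
\p_t\log b_\mu&=\sum_\nu(\p_\nu U_\mu-\p_\mu U_\nu)\,v_\nu\\
&=\sum_\nu(2\delta_{mk}-\delta_{m,k-1}-\delta_{m,k+1})E(\la_\mu-\la_\nu)\,v_\nu
=A_i^k+B_i^k.
\end{split}
\end{equation}
Since $\dot\la_i^k=\beta b_i^k/h_k$, this is (\ref{red}) with $\gamma^k=-\dot h_k/h_k$. Thus
$H$ generates (\ref{sys}). Conversely, given a solution of (\ref{beta}), (\ref{sys}) with
nonzero velocities, define the momenta by
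$b_i^k=\dot\la_i^k\exp\int(c^{k-1}-c^k)\,dt$. Then $\dot\la_\mu=v_\mu$ and (\ref{bdot})
holds, which gives (\ref{ham}).

\section{The Ruijsenaars-Schneider chain}

\subsection{The $L$-matrix and the Hamiltonian}

Let $z\notin\ZZ+\tau\ZZ$ and $\Pi(\la)=\prod_l\vth(\la-\bar q_l)$. Since $\sum_l\bar q_l=0$,
formulae (\ref{thmon}) and (\ref{ThetaN}) show that $\Theta(z-Nu)/\Pi(u)$ has multipliers $1$
and $\bfe(z)$ under $u\to u+1$ and $u\to u+\tau$. Its product with $\phi(z,u-\la)$ is thus
elliptic in $u$. Summing the residues at $u=\la$ and $u=\bar q_i$, we obtain
\begin{equation}\label{interp}
\vth'(0)\,\Theta(z-N\la)=-\Pi(\la)\sum_ig_i(z,q)\,\phi(z,\bar q_i-\la).
\end{equation}
A row vector that annihilates $g(z,q)$ therefore annihilates $\Theta$ identically. The
components of $\Theta$ are linearly independent, so $g(z,q)$ is invertible.

Now set $q=q^{k-1}$ and $\la=\bar q_j^k-\eta$ in (\ref{interp}). The left hand side becomes
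$\vth'(0)g_j(z+N\eta,q^k)\prod_{l\ne j}\vth(q_j^k-q_l^k)$, and (\ref{b}) follows. In
particular, the residue of $\tilde L^k$ at $z=0$ is $\rho\otimes b^k$, where
$\rho=(1,\dots,1)^T$. The trace of the product of these residues is $h_1\cdots h_n$. This
proves (C1).

\subsection{Equations of motion and the Lax pair}\label{s:chain}

Extend $p^k,q^k$ periodically to all $k\in\ZZ$ and put
\begin{equation}\label{subst}
\la_i^k=\bar q_i^k-k\eta+t/N,\qquad\text{so that}\qquad
\la_i^{k-1}-\la_j^k=\bar q_i^{k-1}-\bar q_j^k+\eta .
\end{equation}
Whenever $\sum_i\dot q_i^k=1$, we have $\dot\la_i^k=\dot q_i^k$. Then (\ref{newton}) is
(\ref{sys}) with $s=\vth$ and $\beta=1$, and (\ref{LMchain}) is (\ref{LM}) with
$K(u)=\phi(z,u)$. So (C3) is the identity (\ref{curv}).

The functions $b_j^k$ in (\ref{b}) have the form (\ref{U}), and $t$ drops out of them. For
every $n\ge1$, the derivatives of the periodic Hamiltonian equal those of the formal sum over
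$\ZZ$, evaluated on the periodic configuration. Hence $\dot q_i^k=b_i^k/h_k$, which implies
$\sum_i\dot q_i^k=1$. Next,
\[
\frac{\p}{\p q_i^k}=\frac{\p}{\p\la_i^k}-\frac1N\sum_l\frac{\p}{\p\la_l^k}\,,
\]
so $\dot p_i^k$ differs from (\ref{ham}) by a term independent of $i$. Such a term only
changes $\gamma^k$ in (\ref{red}). This proves (C2).

\subsection{Gauge equivalence with the spin chain}

This subsection proves (C4) and is not used elsewhere. We rely on the characterization of the
matrices (\ref{spin}) by their monodromy and residues, proved at the end of the Appendix.

\paragraph{The intertwining matrix.}
Let $D=\diag(\bfe(\bar q_1),\dots,\bfe(\bar q_N))$. By (\ref{Thetamon}),
\begin{equation}\label{gmon}
g(z+1)=-Q_1^{-1}g(z),\qquad
g(z+\tau)=-\bfe\Big(-\frac{\tau}{2N}-\frac zN\Big)Q_2^{-1}g(z)D.
\end{equation}
We have $\det Q_1=\det Q_2=(-1)^{N-1}$ and $\det D=1$. So $\det g(z)$ has the monodromy of
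$\vth(z)$, and it is a nonzero multiple of $\vth(z)$. The residue of (\ref{interp}) at $z=0$
gives $g(0)\rho=0$. Since the zero of the determinant is simple, $\rho$ spans the kernel of
$g(0)$. Hence $g^{-1}(z,q^k)$ has a simple pole at $z=0$, with residue $\rho\otimes\psi^k$
for some row vector $\psi^k$.

\paragraph{The $L$-matrix.}
By (\ref{Lt}),
\[
\mL^k=\frac{\vth'(0)}{\vth(\eta)}\,g(z+N\eta,q^k)\,e^{P^k/c}g^{-1}(z,q^k).
\]
By (\ref{gmon}), this matrix has the monodromy (\ref{Lmon}). Its residue at $z=0$ is
$S^k=\xi^k\otimes\psi^k$, where
$\xi^k=\frac{\vth'(0)}{\vth(\eta)}\,g(N\eta,q^k)e^{P^k/c}\rho$. Thus $\mL^k=\mL(z,S^k)$.
Computing the residue of $\tilde L^{k+1}\rho$ from (\ref{Lt}) and from (\ref{b}), we find
$(\psi^k,\xi^{k+1})=h_{k+1}$. Hence $\tr(S^1\cdots S^n)=e^{H/c}$.

\paragraph{The $M$-matrix.}
Write $g=g(z,q^k)$ and $\widehat M^k=(gM^k-\dot g)g^{-1}$. By (C3), the pair $\mL^k/h_k$,
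$\widehat M^k$ satisfies (\ref{ZS}). The matrix $M^k$ is $1$-periodic in $z$, and
\[
M^k(z+\tau)=D^{-1}M^k(z)D+2\pi{\rm i}\diag(\dot q^k),\qquad
\dot DD^{-1}=2\pi{\rm i}\big(\diag(\dot q^k)-1/N\big).
\]
Together with (\ref{gmon}), this shows that $\widehat M^k$ has the monodromy (\ref{Mmon}).

The residue of $M^k$ at $z=0$ is $-\rho\otimes\dot q^k$, so $gM^k$ is regular there. Thus
$\widehat M^k$ has at most a simple pole. Since $\dot g(0)\rho=0$, its residue is
$(gM^k\rho)|_{z=0}\otimes\psi^k$. The expansion $\phi(z,u)=1/z+E_1(u)+O(z)$ gives
\[
(M^k\rho)_i=-\frac1z-w_{k+1}(\la_i^k)+c^k+O(z),\qquad
(L^{k+1}\rho)_i=\frac1z+w_{k+1}(\la_i^k)+O(z).
\]
So at $z=0$ we have $gM^k\rho=-gL^{k+1}\rho=-\xi^{k+1}/h_{k+1}$, by (\ref{Lt}). Therefore
$\widehat M^k$ differs from the matrix $\mM^k$ in (\ref{spinflow}) by a scalar, and
\[
\dot\mL^k=\mL^k\mM^k-\mM^{k-1}\mL^k+\kappa_k\mL^k
\]
with some scalars $\kappa_k$. As $\tr\mM^k=-E_1(z)$ for all $k$, we get
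$N\kappa_k=\p_t\log\det\mL^k$. But $\det\mL^k$ is a constant multiple of
$e^{\sum_ip_i^k/c}\,\vth(z+N\eta)/\vth(z)$, and $\sum_ip_i^k$ is conserved because $H$ depends
on $q^k$ only through $\bar q^k$. Hence $\kappa_k=0$, which proves (C4).

\section{The field model and elliptic families}

Fix $x_0$ and let the index $k$ denote the value at $x=x_0+k\eta$. Then (\ref{field}) is
(\ref{sys}) with $s=\sigma$.

\subsection{Dynamics of poles}

By (\ref{family}), $\p_t\log\mT_k=\dot f_k/f_k-w_k(\la)$. The two elliptic fields have zero
sums of residues. This gives $\sum_i\dot\la_i^{k+1}=\sum_i\dot\la_i^k$ and
$\sum_i\ddot\la_i^k=0$, which is the claim about $\beta$.

Equation (\ref{toda}) and its $t$-derivative read
\begin{align*}
\dot\mT_k\,\p_{\bar t}\mT_k-\mT_k\,\p_{\bar t}\dot\mT_k&=\mT_{k+1}\mT_{k-1},\\
\ddot\mT_k\,\p_{\bar t}\mT_k-\mT_k\,\p_{\bar t}\ddot\mT_k&=\p_t(\mT_{k+1}\mT_{k-1}),
\end{align*}
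where all derivatives are taken at fixed $\la$. At $\la=\la_i^k$ we have $\mT_k=0$ and
$\mT_{k\pm1}\ne0$. Dividing the second equation by the first, we get
\begin{equation}\label{kr}
\ddot\mT_k/\dot\mT_k=\p_t\log(\mT_{k+1}\mT_{k-1})\qquad\text{at }\la=\la_i^k .
\end{equation}
Write $\mT_k=\sigma(\la-\la_i^k)R$. Since $\sigma''(0)=0$, the left hand side of (\ref{kr}) is
\[
\ddot\la_i^k/\dot\la_i^k+2\dot R/R
=\ddot\la_i^k/\dot\la_i^k+2\dot f_k/f_k-2w_k(\la_i^k).
\]
So (\ref{kr}) is (\ref{red}) with $\gamma^k=\p_t\log(f_{k+1}f_{k-1}/f_k^2)$. This proves (F1).
If $\beta=0$, the formula for $c(x)$ in (F1) is undefined, but the same argument gives
(\ref{field}) with $c(x)=\p_t\log(f(x+\eta)/f(x))$.

\subsection{Lax pair, Hamiltonian and reduction to the chain}

Take $K(u)=-\Phi(-u,z)$ in (\ref{LM}), so that $K(0)=0$. At $x=x_0+k\eta$ the matrices
(\ref{LMfield}) are $L(x)=-(L^{k+1})^T$ and $M(x)=(M^k)^T$. Thus (F2) is the transpose of
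(\ref{curv}).

The variational derivatives of $\int{\cal H}(x)\,dx$ at a point $x_0$ are the partial
derivatives of the formal sum $\sum_k{\cal H}(x_0+k\eta)$. This sum is the Hamiltonian of
section \ref{s:H} with $s=\sigma$ and $c=1/\eta$, and (F3) follows.

Under the assumption of (F4), $\beta=1$ and the $\la_i^k$ coincide with (\ref{subst}) up to a
common constant. So (\ref{field}) and (\ref{newton}) are the system (\ref{sys}) with
$s=\sigma$ and $s=\vth$, respectively. By section \ref{s:eq}, these two systems and their
diagonal terms $A_i^k+c^k$ are the same. Finally,
$-\Phi(-u,-z)=e^{-uE_1(z)}\phi(z,u)$. The pairs (\ref{LM}) for these two kernels are therefore
related by the gauge transformation $\diag(e^{E_1(z)\la_i^k})$, whose time derivative supplies
the term $-E_1(z)\dot q_i^k$ in (\ref{LMchain}). This proves (F4).

\section{Conclusion}

The chain and the field model are both instances of the system (\ref{sys}). Its zero curvature
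representation, its Hamiltonian form and its origin in the 2D Toda equation are the three
formulae (\ref{curv}), (\ref{bdot}) and (\ref{kr}). The Lax pairs of the two models correspond
to two choices of the kernel $K$ in a single identity.

We have not revisited the two supplementary topics of \cite{ZZ}, the Calogero-Moser limit and
the discretization of time. We also did not need the Poisson property of the map
$(p,q)\mapsto S$, which \cite{ZZ} takes from earlier work. The involutivity of the integrals of
motion of the chain is established in \cite{MZ}.

\appendix
\section{Appendix: Elliptic functions and the spin chain matrices}

\paragraph{Theta-functions.}
Let ${\rm Im}\,\tau>0$, $\bfe(u)=e^{2\pi{\rm i}u}$ and
$\theta_{a,b}(u|\tau)=\sum_{j\in\ZZ}\bfe\big((j+a)^2\tau/2+(j+a)(u+b)\big)$. Put
\begin{equation}\label{Theta}
\vth(u)=-\theta_{\frac12,\frac12}(u|\tau),\qquad
\Theta_m(u)=\theta_{\frac12-\frac mN,\frac N2}(u|N\tau),\quad m=1,\dots,N.
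\end{equation}
The function $\vth$ is odd, and its zeros are simple and form the lattice $\ZZ+\tau\ZZ$. Define
$N\times N$ matrices by $(Q_1v)_m=\bfe(m/N)v_m$ and $(Q_2v)_m=v_{m+1}$, with indices modulo
$N$. The series give
\begin{gather}
\vth(u+1)=-\vth(u),\qquad\vth(u+\tau)=-\bfe(-\tau/2-u)\vth(u),\label{thmon}\\
\Theta(u+1)=-Q_1^{-1}\Theta(u),\qquad
\Theta(u+\tau)=-\bfe\Big(-\frac{\tau}{2N}-\frac uN\Big)Q_2^{-1}\Theta(u),\label{Thetamon}\\
\Theta(u-N)=(-1)^N\Theta(u),\qquad
\Theta(u-N\tau)=(-1)^N\bfe(u-N\tau/2)\Theta(u).\label{ThetaN}
\end{gather}
The $\Theta_m$ are nonzero and have distinct multipliers under $u\to u+1$, so they are linearly
independent.

\paragraph{The functions $\phi$ and $\Phi$.}
Let $\sigma$ and $\zeta=\sigma'/\sigma$ be the Weierstrass functions, and let $E_1=\vth'/\vth$.
Put
\[
\phi(z,u)=\phi(u,z)=\frac{\vth'(0)\vth(z+u)}{\vth(z)\vth(u)}\,,\qquad
\Phi(u,z)=\frac{\sigma(u+z)}{\sigma(u)\sigma(z)}\,e^{-\zeta(z)u}.
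\]
As functions of $u$, both are multiplied by constants under shifts by the periods. For $\phi$
the multipliers are $1$ and $\bfe(-z)$. Near $u=0$ we have $\phi=1/u+E_1(z)+O(u)$ and
$\Phi=1/u+O(u)$. For the periods $1,\tau$, the ratio $\sigma(u)/\vth(u)$ has the form
$ae^{bu^2}$. Hence $\zeta(u)-E_1(u)=2bu$ and $\Phi(u,z)=e^{-uE_1(z)}\phi(z,u)$.

\paragraph{The spin chain matrices.}
For $a=(a_1,a_2)$ with $0\le a_1,a_2<N$, let $T_a=\bfe(\frac{a_1a_2}{2N})Q_1^{a_1}Q_2^{a_2}$,
$\omega_a=(a_1+a_2\tau)/N$ and $\varphi_a(z,u)=\bfe(a_2z/N)\phi(z,u)$. For $S=\sum_aS_aT_a$,
the matrices of the classical elliptic spin chain \cite{Skl}, in the form used in \cite{ZZ},
are
\begin{equation}\label{spin}
\mL(z,S)=\sum_aS_aT_a\varphi_a(z,\omega_a+\eta),\qquad
\mM(z,S)=-S_0E_1(z)-\sum_{a\ne0}S_aT_a\varphi_a(z,\omega_a).
\end{equation}
Their only poles are simple poles at the lattice points, with residues $S$ and $-S$ at $z=0$.
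We use $\mM$ only for $\tr S=1$, that is $S_0=1/N$, and then $\tr\mM=-E_1(z)$. The relation
$Q_2Q_1=\bfe(1/N)Q_1Q_2$ gives
\begin{align}
\mL(z+1)&=Q_1^{-1}\mL(z)Q_1,&\mL(z+\tau)&=\bfe(-\eta)Q_2^{-1}\mL(z)Q_2,\label{Lmon}\\
\mM(z+1)&=Q_1^{-1}\mM(z)Q_1,&\mM(z+\tau)&=Q_2^{-1}\mM(z)Q_2+2\pi{\rm i}/N.\label{Mmon}
\end{align}
These poles and monodromies determine $\mL$ uniquely, and $\mM$ up to an additive scalar.
Indeed, the difference $X$ of two candidates for $\mL$ is entire, with $X(z+N)=X(z)$ and
$X(z+N\tau)=\bfe(-N\eta)X(z)$. Since $N\eta\notin\ZZ+\tau\ZZ$, all its Fourier coefficients
vanish. The difference of two candidates for $\mM$ is entire with periods $N$ and $N\tau$, so
it is constant. It commutes with $Q_1$ and $Q_2$, and is therefore a scalar.

\end{document}
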